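\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{quest}[theo]{Question}

\title{Partitioning an embedded graph of given girth into an independent set
and a graph of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(0,k)$-partition of a graph splits its vertices into an independent set and
a set inducing maximum degree at most $k$. Let $f(\ell,g)$ be the least $k$
that suffices for all graphs of girth at least $\ell$ and Euler genus at most
$g$. Choi and Esperet showed that $f(7,g)=\Theta(\sqrt g)$ and asked what
happens for larger girth. We prove that, for all $\ell\ge7$, $f(\ell,g)$ has
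the same order as the largest average degree of a graph with girth at least
$\ell/3$ and at most $g$ edges. Hence
$f(\ell,g)=\Theta(g^{1/\lceil \ell/6\rceil})$ for $7\le\ell\le24$ and
$31\le\ell\le36$, and for every other $\ell\ge7$ this formula is equivalent to
a case of the girth conjecture of Erd\H{o}s. We also prove that
$f(7,g)=(1+o(1))\sqrt{3g/2}$. If more independent sets are allowed, then the
order $\sqrt g$ persists up to girth $10$, while for girths $11$ and $12$ the
optimal degree is $o(\sqrt g)$ but at least $g^{1/2-o(1)}$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A
\emph{$(d_1,\ldots,d_r)$-partition} of a graph $G$, also known as an improper
or defective colouring, is a partition of its vertex set into sets
$V_1,\ldots,V_r$ such that $G[V_i]$ has maximum degree at most $d_i$ for each
$i$. We are interested in partitions where the last degree may depend on the
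surface that carries $G$, and all other degrees are fixed. We use the following
functions:
\begin{itemize}
\item $f(\ell,g)$ is the least $k$ such that every graph of girth at least
  $\ell$ and Euler genus at most $g$ has a $(0,k)$-partition;
\item for $\mathbf d=(d_1,\ldots,d_r)$, $f_{\mathbf d}(\ell,g)$ is defined
  likewise for $(d_1,\ldots,d_r,k)$-partitions;
\item $a(\gamma,m)$ is the largest average degree of a graph with girth at
  least $\gamma$ and at most $m$ edges.
\end{itemize}

Improper colourings on surfaces go back to Cowen, Cowen and
Woodall~\cite{CCW}. Borodin, Ivanova, Montassier, Ochem and
Raspaud~\cite{BIMOR} built, for each $k$, a planar graph of girth $6$ with no
$(0,k)$-partition, so $f(\ell,g)$ can only be finite when $\ell\ge7$. A theorem
of Borodin and Kostochka~\cite{BK} gives $f(7,0)\le4$. Choi, Choi, Jeong and
Suh~\cite{CCJS} showed that $f_{(1)}(5,g)$ is linear in $g$. Choi and
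Esperet~\cite{CE} studied the optimal degrees systematically for girth at most
$7$, up to constant factors. In particular they proved that
$f(7,g)\le5+\lceil\sqrt{14g+22}\,\rceil$ and that the order $\sqrt g$ is
optimal. The first question below is theirs, and the second concerns the
constant factor that their bounds leave open.

\begin{quest}\label{q1}
What is the order of growth of $f(\ell,g)$ for an arbitrary girth $\ell\ge7$?
\end{quest}

\begin{quest}\label{q2}
What is the right constant in the estimate $f(7,g)=\Theta(\sqrt g)$?
\end{quest}

Choi and Esperet conjectured that $f(\ell,g)=O(g^{c(\ell)})$ with
$c(\ell)\to0$, and they credit Dross with the observation that this follows by
counting the vertices of large degree.\footnote{Our account of the concluding
section of~\cite{CE} is from memory. No proof below depends on it.} Their lower
bound for general $\ell$ comes from the graphs of large girth and chromatic
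number of Gimbel and Thomassen~\cite{GT}, and its exponent is about
$1/(2\ell)$. Our main theorem answers Question~\ref{q1}, with constants that
depend on neither $\ell$ nor $g$.

\begin{theo}\label{main}
Let $\ell\ge7$, $g\ge1$ and $a=a(\lceil\ell/3\rceil,g)$. Then
\[ \frac{a}{16}-3\;\le\; f(\ell,g)\;\le\; 6a+10 .\]
\end{theo}

The \emph{girth conjecture} of Erd\H{o}s~\cite{E64} for the integer $t\ge1$
states that there are $n$-vertex graphs of girth greater than $2t$ with
$\Omega(n^{1+1/t})$ edges. It is known for $t\in\{1,2,3,5\}$, by complete
bipartite graphs, projective planes and the graphs of Benson~\cite{Benson}.

\begin{cor}\label{expo}
Fix $\ell\ge7$ and let $t=\lceil\ell/6\rceil-1$. Then
$f(\ell,g)\le4+\lceil(6g)^{1/(t+1)}\rceil$. Moreover,
$f(\ell,g)=\Theta(g^{1/(t+1)})$ if and only if the girth conjecture holds for
$t$. In particular, this is the order of $f(\ell,g)$ when $7\le\ell\le24$ or
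$31\le\ell\le36$.
\end{cor}

In view of the observation of Dross, we claim no novelty for the order of the
upper bound in Corollary~\ref{expo}. What is new is that
Theorem~\ref{main} is two-sided. For the remaining girths we do not obtain an
explicit exponent, and finding one amounts to determining the growth of $a$.
For $t\ge2$, Lazebnik, Ustimenko and Woldar~\cite{LUW} constructed graphs of
girth greater than $2t$ with $\Omega(n^{1+2/(3t-2)})$ edges. With
Theorem~\ref{main} they give $f(\ell,g)=\Omega(g^{2/(3t)})$ unconditionally,
and this exponent exceeds $4/\ell$.

We answer Question~\ref{q2} as well. The answer is asymptotically half the
Heawood number.

\begin{theo}\label{seven}
As $g\to\infty$, we have $f(7,g)=(1+o(1))\sqrt{3g/2}$.
\end{theo}

By Corollary~\ref{expo}, $f(\ell,g)$ has order $\sqrt g$ for all
$7\le\ell\le12$. Our last result shows that further parts of bounded degree
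change this order exactly when $\ell\ge11$.

\begin{theo}\label{more}
Fix $\mathbf d=(d_1,\ldots,d_r)$ with $\sum_i(d_i+1)\ge2$. If $7\le\ell\le10$,
then $f_{\mathbf d}(\ell,g)=\Theta(\sqrt g)$. If $\ell\in\{11,12\}$, then
\[ \sqrt g\,e^{-O(\sqrt{\log g})}\;\le\; f_{\mathbf d}(\ell,g)=o(\sqrt g). \]
\end{theo}

Table~\ref{tab} collects these bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Partition & Girth & Optimal $k$ & References\\ \hline
$(0,k)$ & at most $6$ & none, even in the plane & \cite{BIMOR}\\
 & $7$ & $\Theta(\sqrt g)$ & \cite{CE}\\
 & $7$ & $(1+o(1))\sqrt{3g/2}$ & Theorem~\ref{seven}\\
 & $8$ to $12$ & $\Theta(g^{1/2})$ & Corollary~\ref{expo}\\
 & $13$ to $18$ & $\Theta(g^{1/3})$ & Corollary~\ref{expo}\\
 & $19$ to $24$ & $\Theta(g^{1/4})$ & Corollary~\ref{expo}\\
 & $31$ to $36$ & $\Theta(g^{1/6})$ & Corollary~\ref{expo}\\
 & any $\ell\ge7$ & $\Theta(a(\lceil\ell/3\rceil,g))$ & Theorem~\ref{main}\\
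\hline
$(1,k)$ & $5$ & $\Theta(g)$ & \cite{CCJS}\\ \hline
$(1,k)$, $(0,0,k)$, \ldots & $7$ to $10$ & $\Theta(\sqrt g)$
 & Theorem~\ref{more}\\
 & $11$, $12$ & $g^{1/2-o(1)}$ and $o(\sqrt g)$ & Theorem~\ref{more}\\ \hline
\end{tabular}
\caption{Partitions of graphs of Euler genus at most $g$.}\label{tab}
\end{table}

Section~\ref{secmain} contains the proofs of Theorem~\ref{main} and
Corollary~\ref{expo}. Sections~\ref{secseven} and~\ref{secmore} treat
Theorems~\ref{seven} and~\ref{more}.

\subsection*{Notation}

A \emph{$d$-vertex} is a vertex of degree $d$. The length of a path or walk is
its number of edges, and $\operatorname{dist}_W$ denotes distance in the graph
$W$. Forests have infinite girth.

We use two consequences of Euler's formula (see~\cite{MT}). A graph with $n$
vertices, $m$ edges and $c$ components has Euler genus at most $m-n+c$. A graph
with $n$ vertices, average degree $d$ and Euler genus at most $g$ satisfies
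\begin{equation}\label{euler}
(d-6)n<6g .
\end{equation}
We also use the Moore bound of Alon, Hoory and Linial~\cite{AHL}, in the
following weak form: a graph with $n$ vertices, average degree $d\ge2$ and
girth at least $2t+1$ satisfies
\begin{equation}\label{moore}
n\ge(d-1)^t .
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{secmain}

\subsection*{The upper bound}

The next three lemmas are used again in the later sections. Let $j\in\{0,1\}$,
$k\ge1$ and $\ell\ge7$. Suppose that some graph of girth at least $\ell$ and
Euler genus at most $g$ has no $(j,k)$-partition, and let $G$ be such a graph
with as few vertices as possible. A vertex is \emph{big} if its degree is at
least $k+2$, and \emph{small} otherwise. Let $B$ and $S$ be the sets of big and
small vertices, and let $n=|B|$.

\begin{lemm}\label{onlybig}
If $A\subseteq V(G)$ induces maximum degree at most $j$, then some big vertex
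outside $A$ has more than $k$ neighbours outside $A$.
\end{lemm}

\begin{proof}
Suppose not. As long as some vertex outside $A$ has no neighbour in $A$, add it
to $A$. The set $A$ still induces maximum degree at most $j$, and each big
vertex outside $A$ still has at most $k$ neighbours outside $A$. At the end,
each small vertex outside $A$ has a neighbour in $A$, and hence at most $k$
neighbours outside $A$. So $(A,V(G)\setminus A)$ is a $(j,k)$-partition, a
contradiction.
\end{proof}

The second assertion of the next lemma is standard, and appears in a more
general form in~\cite{CE}.

\begin{lemm}\label{local}
The graph $G$ has minimum degree at least $2$, and every small vertex has a big
neighbour. If $j=1$, then no two $2$-vertices are adjacent.
\end{lemm}

\begin{proof}
If $v$ has degree at most $1$, take a $(j,k)$-partition of $G-v$ and put $v$ in
a part that contains no neighbour of $v$. This is a $(j,k)$-partition of $G$.

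If a small vertex $v$ has no big neighbour, then the first part of a
$(j,k)$-partition of $G-v$ contradicts Lemma~\ref{onlybig}.

Finally, let $j=1$ and let $u,v$ be adjacent $2$-vertices. Take a
$(1,k)$-partition of $G-\{u,v\}$, and put each of $u,v$ in the part that does
not contain its other neighbour. The only new edge that can lie inside a part
is $uv$, so we get a $(1,k)$-partition of $G$.
\end{proof}

A \emph{selector} is a map $\pi\colon V(G)\to B$ that fixes each big vertex and
sends each small vertex to one of its big neighbours. Selectors exist by
Lemma~\ref{local}. Let $F_\pi$ be the multigraph on $B$ obtained by contracting
the edges $x\pi(x)$ for $x\in S$. Every other edge $xy$ of $G$ becomes an edge
of $F_\pi$ with ends $\pi(x)$ and $\pi(y)$.

\begin{lemm}\label{minor}
For every selector $\pi$, $F_\pi$ is a simple graph with girth at least
$\lceil\ell/3\rceil$, Euler genus at most $g$ and average degree at least
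$k+2$. In particular, $(k-4)n<6g$.
\end{lemm}

\begin{proof}
The contracted edges form vertex-disjoint stars. A cycle of length $i$ in
$F_\pi$, where loops and pairs of parallel edges count as cycles of length $1$
and $2$, becomes a cycle of $G$ once we add at most two edges in each star that
it meets. Hence $3i\ge\ell\ge7$, which gives simplicity and the girth. Since
$F_\pi$ is a minor of $G$, its Euler genus is at most $g$. By
Lemma~\ref{local},
\[ |E(F_\pi)|=|E(G)|-|S|\ge\frac{2|S|+(k+2)n}{2}-|S|=\frac{(k+2)n}{2}. \]
The last assertion follows from~\eqref{euler}.
\end{proof}

Now let $j=0$ and $k=\max\{10,\lceil6a\rceil\}$, and suppose that $G$ exists.
Let $F_\pi$ have $m$ edges and average degree $d$. As $d\ge k+2\ge12$,
inequality~\eqref{euler} gives $m=dn/2\le(d-6)n<6g$. So a spanning subgraph of
$F_\pi$ with $\min\{m,g\}$ edges has average degree at least $d/6$. It follows
that $6a\ge d\ge k+2$, a contradiction. Thus $f(\ell,g)\le6a+10$.

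\subsection*{The lower bound}

In a $(0,k)$-partition, a path of length $3$ with both ends in the second part
gives one of these ends a neighbour in that part. This is the usual source of
lower bounds for such partitions (see~\cite{BIMOR,CE}). We need many such paths
whatever the partition, and we must not create short cycles. We achieve this by
attaching the paths at random, as the clauses of a random $2$-SAT formula. We
describe the construction in the generality required by Section~\ref{secmore}.

Fix $\mathbf d=(d_1,\ldots,d_r)$ and a connected graph $W$ on
$\{1,\ldots,q\}$ that has no $\mathbf d$-partition. Let $U$ be a set of $\nu$
points, and let $\mathcal E$ be a set of $m$ tuples $e=(e_1,\ldots,e_q)$, each
made of $q$ distinct points. The \emph{incidence graph} is the bipartite graph
joining each tuple to its points. A \emph{$W$-expansion} of $(U,\mathcal E)$ is
a graph built as follows.
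\begin{enumerate}
\item Take disjoint copies of $W$: a copy $W_u$ for each $u\in U$, and a copy
  $W_e$ for each $e\in\mathcal E$.
\item For each $e\in\mathcal E$ and each $i$, add one edge, called a
  \emph{link}, from the vertex $i$ of $W_e$ to some vertex of $W_{e_i}$.
\end{enumerate}

\begin{obs}\label{trail}
Let $C$ be a cycle of a $W$-expansion that does not lie in a single copy of
$W$. Contracting the copies of $W$ turns $C$ into a closed trail of the
incidence graph. Each passage $e_i,e,e_{i'}$ of this trail through a tuple
accounts for at least $2+\operatorname{dist}_W(i,i')\ge3$ edges of $C$, and
different passages account for different edges.
\end{obs}

Indeed, the links are in bijection with the edges of the incidence graph. A
passage uses two links, together with a path of $W_e$ between the distinct
vertices $i$ and $i'$.

\begin{lemm}\label{random}
Let $p=q^{-q}$. If $pm>8\nu\ln q$, then some $W$-expansion of $(U,\mathcal E)$
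has no $(d_1,\ldots,d_r,k)$-partition with $k\le pm/(2\nu)$.
\end{lemm}

\begin{proof}
Choose the end of each link in $W_{e_i}$ uniformly and independently. Let $s$
be a function that picks a vertex $s(u)$ in each copy $W_u$. Say that $s$
\emph{hits} $e$ if, for all $i$, the $i$-th link of $W_e$ ends at $s(e_i)$. For
fixed $s$, the number of tuples hit is binomial with mean $pm$. By the Chernoff
bound, it is at most $pm/2$ with probability at most $\exp(-pm/8)<q^{-\nu}$.
There are $q^\nu$ functions $s$, so we can fix the links in such a way that
every $s$ hits more than $pm/2$ tuples.

Consider a $(d_1,\ldots,d_r,k)$-partition of this graph, with last part $D$.
Every copy of $W$ meets $D$. Choose $s(u)\in D$ for all $u\in U$. If $s$ hits
$e$, then a vertex of $W_e$ that lies in $D$ is adjacent to one of the vertices
$s(u)$. Each $s(u)$ has at most $k$ neighbours in $D$, so $s$ hits at most
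$k\nu$ tuples. Hence $k>pm/(2\nu)$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. The lower bound is trivial
if $a<46$, so assume that $a\ge46$. Let $F$ be a graph with girth at least
$\lceil\ell/3\rceil$, $\nu$ vertices, $m\le g$ edges and average degree $a$.
Regard its edges as ordered pairs, and take $\mathbf d=(0)$ and $W=K_2$. Then
$p=1/4$ and $pm\ge23\nu/4>8\nu\ln2$. Lemma~\ref{random} gives an expansion $H$
that has no $(0,k)$-partition with $k\le m/(8\nu)=a/16$.

A closed trail of the incidence graph passes through all the edges of some
cycle of $F$. So $H$ has girth at least $3\lceil\ell/3\rceil\ge\ell$ by
Observation~\ref{trail}. The graph $H$ has $2\nu+2m$ vertices, $\nu+3m$ edges
and at most $\nu$ components, so its Euler genus is at most $m\le g$. Therefore
$f(\ell,g)>a/16$. \qed

\begin{proof}[Proof of Corollary~\ref{expo}]
Let $\gamma=\lceil\ell/3\rceil$, so that $\gamma\in\{2t+1,2t+2\}$. Take $j=0$
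and $k=4+\lceil(6g)^{1/(t+1)}\rceil$. If a counter-example existed, then
Lemma~\ref{minor} and~\eqref{moore} would give
$(k-4)^{t+1}\le(k-4)n<6g$, which is false. This proves the upper bound.

By Theorem~\ref{main}, it remains to show that
$a(\gamma,g)=\Omega(g^{1/(t+1)})$ is equivalent to the girth conjecture for
$t$. Assume the conjecture. It provides a graph of girth greater than $2t$ with
$\lceil g^{t/(t+1)}\rceil$ vertices and $\Omega(g)$ edges. Pass to a bipartite
spanning subgraph with at least half of the edges, which has girth at least
$2t+2$, and delete edges if more than $g$ remain. The average degree of the
resulting graph is $\Omega(g^{1/(t+1)})$.

Conversely, suppose that $a(\gamma,g)\ge cg^{1/(t+1)}$ for some $c>0$ and all
large $g$. A graph attaining $a(\gamma,g)$ has at most $(2/c)g^{t/(t+1)}$
vertices, and it has $\Omega(g)$ edges by~\eqref{moore}. Given a large integer
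$N$, take the largest $g$ with $(2/c)g^{t/(t+1)}\le N$ and add isolated
vertices. We obtain an $N$-vertex graph of girth greater than $2t$ with
$\Omega(N^{1+1/t})$ edges.
\end{proof}

\section{Girth seven}\label{secseven}

In this section we prove Theorem~\ref{seven}.

\subsection*{The upper bound}

Let $g$ be large, and put
\[ \rho=3+\sqrt{3g/2},\qquad \lambda=3\sqrt{\rho\ln\rho},\qquad
k=\bigl\lceil\rho+1+\lambda+6\sqrt\rho\,\bigr\rceil . \]
We show that $f(7,g)\le k$. Otherwise, let $G$ be a minimum counter-example as
in Section~\ref{secmain}, with $j=0$ and $\ell=7$. Since $k-4\ge\sqrt{3g/2}$,
Lemma~\ref{minor} gives $n<4\rho$. We will build an independent set that
contradicts Lemma~\ref{onlybig}.

Let $\Sigma$ be the simplex of all non-negative vectors $w=(w_v)_{v\in B}$ with
sum $1$.

\begin{lemm}\label{weights}
For every selector $\pi$ and every $w\in\Sigma$, we have
$\sum_{uv\in E(F_\pi)}\min\{w_u,w_v\}\le\rho$.
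\end{lemm}

\begin{proof}
A subgraph of $F_\pi$ with average degree $d>6$ has more than $d$ vertices, so
$(d-6)^2<6g$ by~\eqref{euler}, that is, $d<2\rho$. Hence every set
$Z\subseteq B$ spans at most $\rho|Z|$ edges of $F_\pi$. Apply this to
$Z=\{v:w_v>s\}$ and integrate over $s\ge0$.
\end{proof}

\begin{lemm}\label{cover}
There is a set $R\subseteq S$ that meets every edge of $G[S]$ and contains at
most $\rho+1+\lambda$ neighbours of each big vertex.
\end{lemm}

\begin{proof}
Let $M=E(G[S])$ and $\eta=1/(|M|+1)$. Let
$\psi(s)=\max\{0,\min\{1,(1+s)/2\}\}$, and note that $\psi(s)+\psi(-s)=1$. For
$w\in\Sigma$ and $x\in S$, let $w(x)$ be the largest weight of a big neighbour
of $x$.

We associate a random set with $w$. Independently, each edge $xy\in M$ marks
exactly one of its ends, and it marks $x$ with probability
$\psi\bigl((w(y)-w(x))/\eta\bigr)$. If the two weights differ by at least
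$\eta$, then the lighter end is marked. So in all cases the end marked by $xy$
has weight at most $\min\{w(x),w(y)\}+\eta$. Let $p_x(w)$ be the probability
that $x$ is marked by at least one edge, and for $v\in B$ let
\[ L_v(w)=\sum_{x\in N(v)\cap S}p_x(w). \]
The functions $L_v$ are continuous on $\Sigma$.

Given $w$, let $\pi$ be a selector that sends each small vertex to a big
neighbour of largest weight. Then
\begin{align*}
\sum_{v\in B}w_vL_v(w)
&\le\sum_{x\in S}p_x(w)\,w(x)
   +\sum_{x\in S}\ \sum_{v\in (N(x)\cap B)\setminus\{\pi(x)\}}w_v\\
&\le\eta|M|+\sum_{xy\in M}\min\{w_{\pi(x)},w_{\pi(y)}\}
   +\sum_{x\in S}\ \sum_{v\in (N(x)\cap B)\setminus\{\pi(x)\}}
      \min\{w_{\pi(x)},w_v\}.
\end{align*}
The minima in the last line belong to distinct edges of $F_\pi$. By
Lemma~\ref{weights},
\begin{equation}\label{avg}
\sum_{v\in B}w_vL_v(w)\le\rho+1\qquad\text{for all } w\in\Sigma .
\end{equation}

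We pass from this average to a bound at every vertex by the fixed-point
argument of Nash~\cite{Nash}. Let $z_v(w)=\max\{0,L_v(w)-\rho-1\}$ and
$\sigma(w)=\sum_vz_v(w)$. The map $w\mapsto(w+z(w))/(1+\sigma(w))$ is
continuous from $\Sigma$ to itself, so it has a fixed point $w$ by Brouwer's
theorem. At this point $z(w)=\sigma(w)\,w$. If $\sigma(w)>0$, then
$L_v(w)>\rho+1$ whenever $w_v>0$, contrary to~\eqref{avg}. Hence
$L_v(w)\le\rho+1$ for all $v\in B$.

Let $R$ be the random set of marked vertices for this $w$. It meets every edge
of $M$. Let $v$ be big. No edge joins two neighbours of $v$, so the events
$x\in R$ for $x\in N(v)\cap S$ are independent. As $\lambda\le\rho+1$ for large
$g$, the Chernoff bound gives
\[ \Pr\bigl(|N(v)\cap R|>\rho+1+\lambda\bigr)
 \le\exp\Bigl(-\frac{\lambda^2}{3(\rho+1)}\Bigr)\le\rho^{-2}. \]
Since $n<4\rho<\rho^2$, some outcome is suitable for all big vertices.
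\end{proof}

We turn to the edges between big vertices. Let $X$ be the set of big vertices
that have at least $4\sqrt\rho$ big neighbours.

\begin{lemm}\label{few}
We have $|X|<2\sqrt\rho$.
\end{lemm}

\begin{proof}
Otherwise take $s=\lceil2\sqrt\rho\,\rceil$ vertices of $X$. Any two of them
have at most one common neighbour, so
$n\ge s\bigl(4\sqrt\rho-(s-1)/2\bigr)\ge6\rho$, a contradiction.
\end{proof}

Let $Y$ be the set of vertices of $B\setminus X$ that have a neighbour in $X$,
and let $Y_0$ be the set of isolated vertices of $G[Y]$. With $R$ as in
Lemma~\ref{cover}, put
\[ A=Y_0\cup\{x\in S\setminus R : x\text{ has no neighbour in }Y_0\}. \]
The set $A$ is independent. Let $v$ be a big vertex outside $A$. Since the
girth is at least $7$, at most one path of length $3$ joins $v$ to any given
vertex, so at most $|X|$ such paths go from $v$ to $X$. The neighbours of $v$
outside $A$ are of three kinds.
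\begin{itemize}
\item Vertices of $R$. There are at most $\rho+1+\lambda$ of them.
\item Small vertices that have a neighbour in $Y_0$. As $G$ has no triangle,
  each of them is the second vertex of a path of length $3$ from $v$ to $X$.
  There are at most $|X|$ of them.
\item Big vertices. If $v\notin X$, there are fewer than $4\sqrt\rho$ of them.
  If $v\in X$, each of them lies in $X$ or in $Y\setminus Y_0$. In the latter
  case it is the second vertex of a path of length $3$ from $v$ to $X$. So
  there are at most $2|X|$ of them.
\end{itemize}
By Lemma~\ref{few}, the total is at most $\rho+1+\lambda+6\sqrt\rho\le k$. This
contradicts Lemma~\ref{onlybig}. Therefore
\[ f(7,g)\le\sqrt{3g/2}+O\bigl(g^{1/4}\sqrt{\log g}\bigr). \]

\subsection*{The lower bound}

Fix $0<\varepsilon<1$. By a theorem of Erd\H{o}s~\cite{E59}, there is a graph
$J$ of girth at least $7$, on $q$ vertices say, whose independent sets have at
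most $\varepsilon q$ vertices. Let $g$ be large, and let $N$ be the largest
multiple of $q$ with $N\le\sqrt{6g}$. Take $N/q$ disjoint copies of $J$, and
call their vertices \emph{original}. Join every two original vertices that lie
in different copies by a new path of length $3$, and let $H$ be the resulting
graph.

A cycle of $H$ that leaves a copy of $J$ uses at least two new paths. If it
uses exactly two, then it also uses an edge of a copy of $J$, because no two
new paths have the same pair of ends. So $H$ has girth at least $7$. Moreover
$H$ is a subdivision of a subgraph of $K_N$. By the theorem of Ringel and
Youngs~\cite{RY}, its Euler genus is at most
$2\lceil(N-3)(N-4)/12\rceil\le N^2/6\le g$.

Let $(A,D)$ be a $(0,k)$-partition of $H$. The part $D$ contains
$N'\ge(1-\varepsilon)N$ original vertices, and at least $N'(N'-q)/2$ new paths
have both ends in $D$. Each of these paths has an inner vertex in $D$, and that
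vertex is adjacent to one of its ends. Hence $kN'\ge N'(N'-q)/2$, and
$k\ge((1-\varepsilon)N-q)/2$. Since $\varepsilon$ is arbitrary, we get
$f(7,g)\ge(1-o(1))\sqrt{3g/2}$. This proves Theorem~\ref{seven}. \qed

\section{More parts}\label{secmore}

In this section we prove Theorem~\ref{more}. Implicit constants may depend on
$\mathbf d$.

\subsection*{The upper bounds}

For every $\ell\ge7$ we have $f_{\mathbf d}(\ell,g)\le f(7,g)=O(\sqrt g)$. A
graph of maximum degree at most $1$ is bipartite, so
$f_{\mathbf d}(\ell,g)\le f_{(1)}(\ell,g)$. It therefore suffices to prove that
$f_{(1)}(11,g)=o(\sqrt g)$. We use three classical results.
\begin{itemize}
\item A graph on $n$ vertices with no $4$-cycle has $O(n^{3/2})$
  edges~\cite{KST}.
\item A connected graph with $m$ edges contains $\lfloor m/2\rfloor$
  edge-disjoint paths of length $2$~\cite{Kotzig}.
\item A graph on $n$ vertices in which every edge lies in exactly one triangle
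  has $o(n^2)$ edges~\cite{RS}.
\end{itemize}

Fix $\varepsilon>0$ and let $k=\lceil\varepsilon\sqrt g\,\rceil$. Suppose that
$f_{(1)}(11,g)>k$ for arbitrarily large $g$. Let $G$ be a minimum
counter-example as in Section~\ref{secmain}, with $j=1$ and $\ell=11$, and fix
a selector $\pi$. By Lemma~\ref{minor} we have $k<n<6g/(k-4)=O(k)$, where
implicit constants now depend on $\varepsilon$ too. So $n\to\infty$, and
$F_\pi$ has $\Omega(n^2)$ edges.

\begin{lemm}\label{cherries}
The graph $G[S]$ contains $\Omega(n^2)$ edge-disjoint paths of length $2$.
\end{lemm}

\begin{proof}
Let $F'$ be the spanning subgraph of $F_\pi$ formed by the edges that have a
big end in $G$. The ends of an edge of $F'$ are joined in $G$ by a path that
consists of this edge and at most one contracted edge. A $4$-cycle of $F'$
would thus give a closed walk of length at most $8$ in $G$ that uses some edge
exactly once, and hence a cycle of length at most $8$. So $F'$ has $O(n^{3/2})$
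edges, and $G[S]$ has $\Omega(n^2)$ edges.

Suppose that a component of $G[S]$ is a single edge. By Lemma~\ref{local}, one
of its ends has degree at least $3$, so it has two big neighbours and gives an
edge of $F'$. Different components give different edges. Hence there are
$O(n^{3/2})$ such components. Every other component, with $m$ edges say,
contains $\lfloor m/2\rfloor\ge m/3$ edge-disjoint paths of length $2$.
\end{proof}

Let $\mathcal P$ be a family of paths as in Lemma~\ref{cherries}, each with a
fixed direction. For $xyz\in\mathcal P$, the vertices $\pi(x),\pi(y),\pi(z)$
are distinct because of the girth. We define a tripartite graph $\Gamma$ on
$B\times\{1,2,3\}$ by adding, for each $xyz\in\mathcal P$, the triangle with
vertices $(\pi(x),1)$, $(\pi(y),2)$ and $(\pi(z),3)$. Its three edges represent
the following paths of $G$:
\[ \pi(x)\,x\,y\,\pi(y),\qquad \pi(y)\,y\,z\,\pi(z),\qquad
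   \pi(x)\,x\,y\,z\,\pi(z). \]
A path of length at most $4$ in $G$ is determined by its ends, and the members
of $\mathcal P$ are edge-disjoint. So each edge of $\Gamma$ comes from a single
member of $\mathcal P$, and $\Gamma$ has $3|\mathcal P|=\Omega(n^2)$ edges.

Suppose that $\Gamma$ has a triangle other than those we added. Its edges come
from three different members of $\mathcal P$, since two edges determine a
triangle. The three paths that they represent form a closed walk of length
$3+3+4=10$ in $G$. Each edge of $G[S]$ on this walk is used exactly once, so
$G$ has a cycle of length at most $10$, which is impossible. Hence every edge
of $\Gamma$ lies in exactly one triangle, and $\Gamma$ has $o(n^2)$ edges. This
contradiction proves that $f_{(1)}(11,g)=o(\sqrt g)$.

\subsection*{The lower bounds}

By~\cite{E59}, there is a connected graph $W$ on $\{1,\ldots,q\}$ with girth at
least $12$ and chromatic number greater than $\sum_i(d_i+1)$. It has no
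$\mathbf d$-partition. For an integer $N$ and a set
$T\subseteq\{1,\ldots,N\}$, let
$U=\{1,\ldots,q\}\times\{1,\ldots,(q+1)N\}$, and let $\mathcal E$ consist of
the tuples
\[ \bigl((1,x+y),(2,x+2y),\ldots,(q,x+qy)\bigr),\qquad 1\le x\le N,\quad y\in T .\]
We call $y$ the \emph{slope} of the tuple. Systems of this form go back
to~\cite{RS,EFR}.

Every $W$-expansion of $(U,\mathcal E)$ has $O(N^2)$ edges, so we can choose
$N=\Theta(\sqrt g)$ such that its Euler genus is at most $g$. We have
$|\mathcal E|/|U|=|T|/(q^2+q)$. So if $|T|$ exceeds a suitable constant, then
Lemma~\ref{random} gives an expansion $H$ in which every
$(d_1,\ldots,d_r,k)$-partition has $k=\Omega(|T|)$.

It remains to bound the girth of $H$. Consider a cycle of length less than
$12$. It does not lie in a copy of $W$, and by Observation~\ref{trail} its
closed trail makes at most three passages through tuples. Two tuples share at
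most one point, so this trail is a $6$-cycle of the incidence graph. It
consists of three distinct tuples and three distinct points. Any two of these
points lie in a common tuple, so their first coordinates are distinct, say
$i_1<i_2<i_3$. Since $W$ has no triangle, the cycle has length at least
\[ 6+\operatorname{dist}_W(i_1,i_2)+\operatorname{dist}_W(i_2,i_3)
    +\operatorname{dist}_W(i_1,i_3)\ge10 . \]
Taking $T=\{1,\ldots,N\}$, we obtain $f_{\mathbf d}(10,g)=\Omega(\sqrt g)$.

By comparing the second coordinates of the three points, we also see that the
slopes of the three tuples, suitably numbered, satisfy
\begin{equation}\label{slopes}
(i_2-i_1)y_1+(i_3-i_2)y_2=(i_3-i_1)y_3 .
\end{equation}
They are not all equal, because distinct tuples with the same slope are
disjoint. We now choose $T$ by the method of Behrend~\cite{Behrend}, so that
such equations have only constant solutions.

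Let $s=\lceil\sqrt{\log N}\,\rceil$ and $b=\lfloor N^{1/s}/q\rfloor$. Among the
vectors of $\{0,\ldots,b-1\}^s$, at least $b^{s-2}/s$ have the same Euclidean
norm. Read these vectors as integers written in base $qb$, add $1$ to each, and
let $T$ be the resulting set. Then $T\subseteq\{1,\ldots,N\}$ and
$|T|\ge Ne^{-O(\sqrt{\log N})}$. In~\eqref{slopes} the added ones cancel and no
carry occurs, so the equation holds for the three vectors. A point of a sphere
is not a proper convex combination of two distinct points of that sphere, so
$y_1=y_2=y_3$. For this $T$, the graph $H$ therefore has girth at least $12$,
and
\[ f_{\mathbf d}(12,g)\ge\sqrt g\,e^{-O(\sqrt{\log g})} . \]
Since $f_{\mathbf d}(\ell,g)$ is non-increasing in $\ell$, Theorem~\ref{more}
follows. \qed

\end{document}
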